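\documentclass[12pt,a4paper]{amsart}

\title{On Finite Groups with Isomorphic Burnside Rings and Different Tables of Marks.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CIM}{\mathbf{A}}
\newcommand{\Prs}{\mathcal{P}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We show that finite groups with isomorphic Burnside rings need not have
isomorphic tables of marks, which settles an open question in the isomorphism
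problem for Burnside rings. Adapting a method of Masterson and Pfeiffer, we write
the table of marks of certain semidirect products as a product of three block
diagonal matrices, and we prove that the Burnside ring depends on the two outer
factors only. As an application, we construct arbitrarily many groups of order
$p^3q^4$ which have the same Burnside ring, but pairwise non-isomorphic posets of
conjugacy classes of subgroups. We also construct arbitrarily many groups of order
$p^4q^3$ which share both the ring and the poset, although each of them is
determined, among all finite groups, by its table of marks.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The table of marks of a finite group $G$ goes back to Burnside~\cite{Burnside}.
It lists, for subgroups $U$ and $L$ of $G$ up to conjugacy, the number of points
that $L$ fixes in the transitive $G$-set $G/U$. The orders of the subgroups and
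of their normalizers can be read off from this table. So can the \emph{class poset}
of $G$, that is, the set of conjugacy classes of subgroups with the partial order
induced by inclusion.

If there are $r$ such classes, then the rows of the table span a subring of $\Z^r$
which is isomorphic to the Burnside ring $B(G)$. The table of marks thus amounts
to the Burnside ring together with a distinguished basis. A good deal is known to
survive when the basis is forgotten. Dress~\cite{Dress} recognized the solvability
of $G$ from the idempotents of $B(G)$. Raggi-C\'ardenas and Valero-Elizondo showed
that an isomorphism of Burnside rings can be replaced by one which preserves the
regular $G$-set~\cite{RV04}, and that abelian, Hamiltonian and minimal simple
groups are determined by their Burnside rings~\cite{RV05}. Further simple groups
are treated by Kimmerle, Luca and Raggi-C\'ardenas~\cite{KLR}.

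In general, neither the ring nor the table determines the group.
Th\'evenaz~\cite{Thevenaz} found non-isomorphic groups of order $p^2q$ with
isomorphic Burnside rings, among groups which Rottlaender~\cite{Rottlaender} had
studied for their subgroup lattices. There are also examples of prime power
order~\cite{BrandlHuckle} and of order $96$~\cite{RV09}. As far as we know, in all
earlier examples the rings are isomorphic because the tables are. Whether groups
with isomorphic Burnside rings must have isomorphic tables of marks is a question
that goes back to Kimmerle~\cite{Kimmerle}. It is recorded as an open problem
in~\cite{HMRV}.

In this article we answer the question in the negative, in two ways.
Theorem~\ref{thm:main-poset} provides groups with isomorphic Burnside rings whose
class posets are not isomorphic. So the ring does not even determine the positions
of the zeros in the table. Theorem~\ref{thm:main-table} provides groups with
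isomorphic Burnside rings and isomorphic class posets, whose tables of marks are
still not isomorphic. All of these groups are metabelian, and the number of
different tables that belong to one ring is unbounded.

Our method comes from the work of Masterson and Pfeiffer~\cite{MP} on direct
products. They split each inclusion of subgroups, in a unique way, into three
steps of special types, and they deduce that the table of marks is essentially a
product of three block diagonal matrices. We carry this out for a semidirect
product $G = V \rtimes Q$ of an elementary abelian $p$-group $V$ by an abelian
$p'$-group $Q$, with three types of steps suited to this situation. The table of
marks then takes the form
\[
  M(G) = X \cdot Y \cdot Z,
\]
where $\det X$ is prime to $p$, $\det Y = 1$, and $\det Z$ is a power of $p$.
It turns out that $B(G)$ is the intersection of the row lattices of $X$ and $Z$.
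This can be regarded as a matrix form of the local description of $B(G)$
in~\cite{Dress}.

Hence, in order to identify two Burnside rings, it suffices to match the blocks of
$X$ and of $Z$, and one is free to disregard $Y$. We exploit this freedom for
subgroups of a direct product of Frobenius groups and a cyclic group. Each block
of $X$ is rescaled by its own diagonal matrix. The scalars are consistent within
the blocks of $Z$, but not within those of $Y$. An isomorphism of tables, in
contrast, is controlled by a single linear map, by the fundamental theorem of
projective geometry.

The paper is organized as follows. Section~\ref{sec:preliminaries} fixes notation
and recalls some known facts. In Section~\ref{sec:pairs} we describe the subgroups
of $V \rtimes Q$ by pairs and decompose their partial order. In
Section~\ref{sec:table} we factorize the table of marks and derive a criterion for
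two Burnside rings to be isomorphic. Section~\ref{sec:product} introduces our
groups and verifies the criterion for them. In Section~\ref{sec:isomorphisms} we
recover these groups from their class posets or their tables. Finally,
Section~\ref{sec:groups} combines the results into the two families of
counterexamples.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notation.}
All groups are finite and act from the left. We write $[U]$ for the conjugacy
class of a subgroup $U$ of $G$, and $[L] \leq [U]$ if $L$ lies in a conjugate of
$U$. The \emph{order} of the class $[U]$ is $|U|$. For an integer
$r \times r$-matrix $A$, we denote by $\row(A)$ the subgroup of $\Z^r$ spanned by
its rows. If $\det A \neq 0$, then $\row(A)$ has index $|\det A|$ in $\Z^r$.

We use the fundamental theorem of projective geometry in the following form.

\begin{lem}[{\cite[Theorem~2.26]{Artin}}]\label{la:ftpg}
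Let $q$ be a prime. Every isomorphism between the subspace lattices of two
$\F_q$-vector spaces of finite dimension at least $3$ is induced by a linear
isomorphism.
\end{lem}

\subsection{Class Incidence Matrices.}
Let a group act on a finite set, preserving a partial order $\leq$. As
in~\cite[Section~2.5]{MP}, the \emph{class incidence matrix} $\CIM(\leq)$ has rows
and columns labelled by the orbits. Its entry for the orbits of $x$ and $y$ is the
number of $x'$ in the orbit of $x$ with $y \leq x'$. The next lemma is the
principle behind \cite[Theorem~6.1]{MP}.

\begin{lem}\label{la:product}
Let $\leq$, $\leq'$ and $\leq''$ be invariant partial orders. Suppose that
$y \leq x$ if and only if there is an element $z$ with $y \leq'' z \leq' x$, and
that $z$ is then unique. Then $\CIM(\leq) = \CIM(\leq') \cdot \CIM(\leq'')$.
\end{lem}

\begin{proof}
On both sides, the entry for $x$ and $y$ counts the chains $y \leq'' z \leq' x'$
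with $x'$ in the orbit of $x$.
\end{proof}

\subsection{Marks.}
For $U, L \leq G$, set $m(U, L) = |(G/U)^L|$. The \emph{table of marks} $M(G)$ has
the entry $m(U,L)$ in row $[U]$ and column $[L]$. Counting fixed points embeds the
Burnside ring into $\Z^r$, with componentwise multiplication, and
\begin{equation}\label{eq:row}
  B(G) \cong \row(M(G))
\end{equation}
as rings \cite{Burnside,Dress}.

An \emph{isomorphism of tables of marks} is a bijection $\phi$ between the classes
of subgroups of two groups which preserves all marks. Allowing separate bijections
for rows and columns would give the same notion, since a triangular matrix with
nonzero diagonal has only one nonzero term in the expansion of its determinant.

\begin{lem}\label{la:table-iso}
An isomorphism of tables of marks is an isomorphism of class posets. It preserves
orders, and it maps normal subgroups to normal subgroups.
\end{lem}

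\begin{proof}
We have $[L] \leq [U]$ if and only if $m(U,L) \neq 0$. The class $[1]$ is the least
element, and $|U| = m(1,1)/m(U,1)$. Finally, $U$ is normal if and only if
$m(U,U) = m(U,1)$.
\end{proof}

\section{Pairs}
\label{sec:pairs}

In this section and the next, $p$ is a prime, $V$ is a finite $\F_p$-vector space,
and $Q$ is an abelian group of order prime to $p$ which acts linearly on $V$, not
necessarily faithfully. We set $G = V \rtimes Q$. In Section~\ref{sec:classes} we
label the classes of subgroups of $G$ and compute the marks. In
Section~\ref{sec:orders} we split inclusions into three steps.

If $D \leq Q$ and if $W \leq V$ is $D$-invariant, then Maschke's theorem gives
\begin{equation}\label{eq:coprime}
  W = C_W(D) \oplus [W,D], \qquad [W,D] = W \cap [V,D], \qquad
  C_{V/W}(D) \cong C_V(D)/C_W(D).
\end{equation}
As $Q$ is abelian, the stabilizer $N_Q(W)$ of a subspace $W$ depends only on the
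$Q$-orbit of $W$.

\subsection{Conjugacy Classes of Subgroups.}
\label{sec:classes}

\begin{defn}
A \emph{pair} $(W, D)$ of $G$ consists of a subspace $W \leq V$ and a subgroup
$D \leq N_Q(W)$. The set $\Prs$ of all pairs is ordered by componentwise inclusion
$\leq$, and $t \in Q$ acts on it by $(W,D) \mapsto ({}^tW, D)$. The \emph{weights}
of a pair are
\[
  a(W,D) = |N_Q(W) : D|, \qquad b(W,D) = |C_{V/W}(D)|.
\]
\end{defn}

Both weights are constant on orbits.

\begin{prop}\label{pro:classes}
The map $(W,D) \mapsto WD$ induces a bijection from the $Q$-orbits on $\Prs$ to the
conjugacy classes of subgroups of $G$.
\end{prop}

\begin{proof}
For $U \leq G$, set $W = U \cap V$ and $D = UV \cap Q$. Then $(W,D)$ is a pair,
since $UV$ normalizes $W$. If $U$ is conjugated by $vt$, with $v \in V$ and
$t \in Q$, this pair changes into $({}^tW, D)$. The pair attached to a subgroup
$WD$ is $(W,D)$ itself.

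It remains to show that $U$ is conjugate to $WD$. By the Schur--Zassenhaus theorem,
$W$ has a complement in $U$. This is also a complement of $V$ in $VD$, so it is
conjugate to $D$ by an element of $V$. That element normalizes $W$.
\end{proof}

For subspaces $W$ and $W'$, let $\nu(W,W')$ be the number of subspaces in the
$Q$-orbit of $W$ which contain $W'$.

\begin{prop}\label{pro:marks}
For pairs $(W,D)$ and $(W',D')$, we have
\[
  m(WD, W'D') =
  \begin{cases}
    a(W,D)\, b(W,D')\, \nu(W,W'), & \text{if } D' \leq D,\\
    0, & \text{otherwise.}
  \end{cases}
\]
In particular, $[W'D'] \leq [WD]$ if and only if $D' \leq D$ and $[W'] \leq [W]$.
\end{prop}

\begin{proof}
Consider the $G$-map $G/WD \to G/VD = Q/D$. The group $W'D'$ has a fixed point on
$Q/D$ only if $D' \leq D$, and then it preserves each fibre. Assume this. The fibre
over $tD$ consists of the cosets $vtWD$, $v \in V$, and can be identified with
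$V/{}^tW$. On this space $W'$ acts by translations and $D'$ acts linearly.

So the fibre contains no fixed point unless $W' \leq {}^tW$. In that case it
contains $b(W,D')$ fixed points, as $V/{}^tW \cong V/W$ as $D'$-modules. Each
subspace in the orbit of $W$ arises from $a(W,D)$ cosets $tD$.
\end{proof}

\subsection{Three Partial Orders.}
\label{sec:orders}

By \eqref{eq:coprime}, the subspace of a pair $(W,D)$ has the two summands
$W_0 = C_W(D)$ and $W_1 = [W,D]$. In the following definition, the subscript
indicates what remains unchanged.

\begin{defn}\label{def:orders}
For pairs $(W',D') \leq (W,D)$, we write
\begin{enumerate}
\item $(W',D') \leq_W (W,D)$ if $W' = W$;
\item $(W',D') \leq_0 (W,D)$ if $D' = D$ and $C_{W'}(D) = C_W(D)$;
\item $(W',D') \leq_1 (W,D)$ if $D' = D$ and $[W',D] = [W,D]$.
\end{enumerate}
We also write $(W',D') \leq_D (W,D)$ if $D' = D$.
\end{defn}

All four relations are $Q$-invariant partial orders on $\Prs$.

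\begin{thm}\label{thm:steps}
Let $(W',D') \leq (W,D)$. Then there are unique pairs $S'$ and $S$ with
\[
  (W',D') \leq_1 S' \leq_0 S \leq_W (W,D).
\]
\end{thm}

\begin{proof}
The conditions force $S = (W,D')$ and $S' = (W'',D')$, where
$C_{W''}(D') = C_W(D')$ and $[W'',D'] = [W',D']$. By \eqref{eq:coprime}, the only
possibility is $W'' = C_W(D') \oplus [W',D']$. This subspace is $D'$-invariant,
it has the required summands, and it lies between $W'$ and $W$.
\end{proof}

Together with Lemma~\ref{la:product}, the case $D' = D$ of the theorem gives the
following.

\begin{cor}\label{cor:steps}
$\CIM(\leq_D) = \CIM(\leq_0) \cdot \CIM(\leq_1)$.
\end{cor}

\section{Table of Marks}
\label{sec:table}

We now turn the three steps into three matrices. Their rows and columns are
labelled by the classes $[WD]$, sorted by order. Let $\Delta_a$ and $\Delta_b$ be
the diagonal matrices of the weights $a$ and $b$, and set
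\[
  X = \Delta_a \cdot \CIM(\leq_W), \qquad
  Y = \CIM(\leq_0), \qquad
  Z = \Delta_b \cdot \CIM(\leq_1).
\]
The class incidence matrices are lower unitriangular. Hence $\det X$ is prime to
$p$, $\det Y = 1$, and $\det Z$ is a power of $p$. Up to a reordering of the
classes, each of the three matrices is block diagonal. The blocks of $X$ are
labelled by the orbit of $W$, those of $Y$ by $D$ and the orbit of $C_W(D)$, and
those of $Z$ by $D$ and the orbit of $[W,D]$.

\begin{thm}\label{thm:factor}
$M(G) = X \cdot Y \cdot Z$.
\end{thm}

\begin{proof}
By \eqref{eq:coprime}, pairs which are related by $\leq_0$ have the same weight
$b$. So $\Delta_b$ commutes with $Y$, and Corollary~\ref{cor:steps} yields
$YZ = \Delta_b \cdot \CIM(\leq_D)$. The entry of $YZ$ in row $[WD'']$ and column
$[W'D']$ is therefore $b(W,D')\,\nu(W,W')$ if $D'' = D'$, and $0$ otherwise.

Row $[WD]$ of $X$ has the entry $a(W,D)$ in the columns $[WD'']$ with
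$D'' \leq D$, and zeros elsewhere. Multiplying, we obtain the formula of
Proposition~\ref{pro:marks}.
\end{proof}

The middle factor leaves no trace in the Burnside ring.

\begin{thm}\label{thm:ring}
$\row(M(G)) = \row(X) \cap \row(Z)$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:factor} shows that $\row(M(G)) \subseteq \row(Z)$.

The block of $X$ which belongs to $W$ is the table of marks of the abelian group
$N_Q(W)$. If $\Omega$ is a finite $G$-set, then the part of its vector of marks
which lies in this block is
\[
  D \mapsto |\Omega^{WD}| = |(\Omega^W)^D|, \qquad D \leq N_Q(W).
\]
This is the vector of marks of the $N_Q(W)$-set $\Omega^W$, so it is an integer
combination of the rows of the block. Hence $\row(M(G)) \subseteq \row(X)$.

The index of $\row(X) \cap \row(Z)$ in $\Z^r$ is divisible by the coprime numbers
$\det X$ and $\det Z$. It is thus divisible by their product $\det M(G)$, which is
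the index of the subgroup $\row(M(G))$. Equality follows.
\end{proof}

\begin{ex}
Let $G = S_3$, with $|V| = 3$ and $|Q| = 2$. For the classes of $1$, $Q$, $V$, $G$,
the factorization reads
\[
\footnotesize
\begin{pmatrix} 6&.&.&.\\ 3&1&.&.\\ 2&.&2&.\\ 1&1&1&1 \end{pmatrix}
=
\begin{pmatrix} 2&.&.&.\\ 1&1&.&.\\ .&.&2&.\\ .&.&1&1 \end{pmatrix}
\cdot
\begin{pmatrix} 1&.&.&.\\ .&1&.&.\\ .&.&1&.\\ .&1&.&1 \end{pmatrix}
\cdot
\begin{pmatrix} 3&.&.&.\\ .&1&.&.\\ 1&.&1&.\\ .&.&.&1 \end{pmatrix}.
\]
Thus $B(G)$ consists of the $f \in \Z^4$ with $f_1 \equiv f_2$ and
$f_3 \equiv f_4$ modulo $2$, and $f_1 \equiv f_3$ modulo $3$. The inclusion
$Q \leq G$, which is recorded in $Y$, contributes no congruence.
\end{ex}

\begin{cor}\label{cor:criterion}
Let $G$ and $\tilde{G}$ be groups of the above form, with sets of pairs $\Prs$ and
$\tilde{\Prs}$. Suppose that a bijection $\Phi \colon \Prs \to \tilde{\Prs}$ maps
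orbits onto orbits, preserves both weights, and is an isomorphism for each of the
partial orders $\leq_W$ and $\leq_1$. Then $B(G) \cong B(\tilde{G})$.
\end{cor}

\begin{proof}
The induced bijection of classes identifies the matrices $X$ and $Z$ of $G$ with
those of $\tilde{G}$. It also defines a ring automorphism of $\Z^r$, by permuting
the coordinates. By Theorem~\ref{thm:ring}, this automorphism maps $\row(M(G))$
onto $\row(M(\tilde{G}))$. Now apply \eqref{eq:row}.
\end{proof}

\section{Subgroups of a Direct Product}
\label{sec:product}

In Section~\ref{sec:family} we define a family of groups $G_c$ which depend on a
vector $c$. We determine their pairs in Section~\ref{sec:components}. In
Section~\ref{sec:rescaling} we show that, under a mild condition, $B(G_c)$ depends
only on which sums of entries of $c$ vanish.

\subsection{The Groups.}
\label{sec:family}

From now on, $p$ and $q$ are primes with $p \equiv 1 \pmod q$, and $\zeta \in \F_p$
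is a fixed element of multiplicative order $q$. Let $V = \F_p^n$, with standard
basis $e_1, \dots, e_n$, and let the additive group $T = \F_q^n$ act on $V$ by
\[
  {}^x e_i = \zeta^{x_i} e_i, \qquad x \in T.
\]
Then $V \rtimes T = F^n$, where $F$ is the Frobenius group of order $pq$. The
vector $\one = (1, \dots, 1) \in T$ acts as a scalar. For
$I \subseteq [n] = \{1, \dots, n\}$, let $V_I$ be the span of the $e_i$ with
$i \in I$, and write $V_i$ for $V_{\{i\}}$.

Fix an abelian $q$-group $E$ and a homomorphism $\epsilon \colon E \to \F_q$, and
let $T \times E$ act on $V$ through $T$.

\begin{defn}
For $0 \neq c \in \F_q^n$, write $c \cdot x = \sum_i c_i x_i$ and
$c^{\perp} = \{x \in T : c \cdot x = 0\}$, and set
\[
  Q_c = \{(x,z) \in T \times E : c \cdot x = \epsilon(z)\}, \qquad
  G_c = V \rtimes Q_c \leq F^n \times E.
\]
Two cases receive their own names.
\begin{enumerate}
\item If $E = \Z/q^2\Z$ and $\epsilon$ is reduction modulo $q$, we write $H_c$ for
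$G_c$. This group has order $p^n q^{n+1}$.
\item If $E = 0$, so that $Q_c = c^{\perp}$, we write $K_c$ for $G_c$. This group
has order $p^n q^{n-1}$.
\end{enumerate}
\end{defn}

We write $c \sim d$ if $d$ is a nonzero multiple of a vector obtained from $c$ by
permuting its entries. Then $G_c \cong G_d$. Indeed, one can permute the factors of
$F^n$, and one can multiply $E$ by an integer prime to $q$.

For $I \subseteq [n]$ set $c_I = \sum_{i \in I} c_i$, and let
\[
  \Nul(c) = \{ I \subseteq [n] : I \neq \emptyset,\ c_I = 0 \}.
\]
For $n = 2$, the groups $K_c$ with $\Nul(c) = \emptyset$ are those used by
Th\'evenaz~\cite{Thevenaz}.

\subsection{Components.}
\label{sec:components}

Let $\pi_I \colon V \to V_I$ be the coordinate projection. We call $I$ a
\emph{separator} of a subspace $W$ if $\pi_I(W) \leq W$. The separators of $W$ are
closed under complements and intersections. They are therefore the unions of the
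blocks of a partition of $[n]$, and we call these blocks the \emph{components} of
$W$. (They are the connected components of the matroid of $W$, see
\cite[Chapter~4]{Oxley}.) The \emph{support} of a subgroup $D \leq T \times E$ is
the set of all $i$ such that $x_i \neq 0$ for some $(x,z) \in D$.

\begin{lem}\label{la:components}
Let $W, W' \leq V$.
\begin{enumerate}
\item $N_T(W)$ consists of the $x \in T$ which are constant on each component of
$W$. All subspaces in the $T$-orbit of $W$ have the same components.
\item If $D \leq N_T(W) \times E$ has support $I$, then $I$ is a separator of $W$,
and $[W,D] = W \cap V_I$. The order of $C_{V/W}(D)$ depends on $W$ and $I$ only.
\item If $I$ is a separator of both $W$ and $W'$, and if
$W \cap V_I = W' \cap V_I$, then $W$ and $W'$ have the same components inside $I$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The eigenspaces of $x$ on $V$ are the $V_I$, where $I$ runs over the level sets
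of $i \mapsto x_i$. So $W$ is $x$-invariant if and only if each level set is a
separator. The second claim holds because $T$ commutes with all $\pi_I$.

(ii) We have $[V,D] = V_I$ and $C_V(D) = V_{[n] \setminus I}$. Now
use~\eqref{eq:coprime}.

(iii) For $J \subseteq I$ we have $\pi_J(W) = \pi_J(W \cap V_I) \leq V_I$. So $J$
is a separator of $W$ if and only if it is a separator of $W \cap V_I$. The same
holds for $W'$.
\end{proof}

\subsection{Rescaling.}
\label{sec:rescaling}

Let $c$ and $d$ be nonzero vectors with $\Nul(c) = \Nul(d)$. For each nonempty
$I \subseteq [n]$, define $s_I \in \F_q^{\times}$ by $s_I = c_I/d_I$ if
$I \notin \Nul(c)$, and by $s_I = 1$ otherwise. In both cases, $d_I s_I = c_I$.

\begin{defn}
For $W \leq V$, let $\sigma_W$ be the automorphism $(x,z) \mapsto (x',z)$ of
$N_T(W) \times E$, where $x'_i = s_I x_i$ and $I$ is the component of $W$ which
contains $i$.
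\end{defn}

If $x_I$ denotes the value of $x$ on the component $I$, then
\[
  d \cdot x' = \sum_I d_I s_I x_I = \sum_I c_I x_I = c \cdot x.
\]
Thus $\sigma_W$ maps $N_{Q_c}(W)$ isomorphically onto $N_{Q_d}(W)$. It preserves
supports, and it depends only on the $T$-orbit of $W$.

\begin{thm}\label{thm:rescaling}
Suppose that $\Nul(c) = \Nul(d)$, and that $\epsilon \neq 0$ or $c_{[n]} \neq 0$.
Then $B(G_c) \cong B(G_d)$.
\end{thm}

\begin{proof}
We apply Corollary~\ref{cor:criterion} to the map
\[
  \Phi(W, D) = (W, \sigma_W(D))
\]
from the pairs of $G_c$ to the pairs of $G_d$. It is a bijection, and its inverse is
the same construction with $c$ and $d$ interchanged.

If $\epsilon \neq 0$, then $Q_c$ projects onto $T$. If $c_{[n]} \neq 0$, then
$T = c^{\perp} \oplus \langle \one \rangle$. In either case the $Q_c$-orbits of
subspaces are the $T$-orbits, and the same holds for $Q_d$. Since $\sigma_W$ is
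constant on $T$-orbits, $\Phi$ maps orbits onto orbits.

As $\sigma_W$ is a group isomorphism from $N_{Q_c}(W)$ to $N_{Q_d}(W)$, the map
$\Phi$ preserves the weight $a$ and the order $\leq_W$. It preserves the weight $b$
by Lemma~\ref{la:components}(ii).

Now let $(W',D) \leq_1 (W,D)$, and let $I$ be the support of $D$. By
Lemma~\ref{la:components}(ii), $I$ is a separator of $W$ and of $W'$, and
$W \cap V_I = W' \cap V_I$. By part (iii) of that lemma, $W$ and $W'$ have the same
components inside $I$. The elements of $D$ have no nonzero coordinate $x_i$ outside
$I$. Hence $\sigma_W$ and $\sigma_{W'}$ agree on $D$. Their common image
$\tilde{D}$ again has support $I$, so that $[W',\tilde{D}] = [W,\tilde{D}]$. This
shows that $\Phi(W',D) \leq_1 \Phi(W,D)$.

By symmetry, $\Phi^{-1}$ also preserves $\leq_W$ and $\leq_1$.
\end{proof}

\begin{ex}
The map $\Phi$ need not preserve $\leq_0$. Consider $H_c$ and $H_d$ for $q = 7$,
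$c = (1,1,5)$ and $d = (1,2,4)$. Let $D$ be generated by $(\one, 0)$, and let
$W = \langle e_1 + e_2 + e_3 \rangle$. Then $(0,D) \leq_0 (W,D)$. The only component
of $W$ is $\{1,2,3\}$, whence $\sigma_W(D) = D$. The components of the zero subspace
are the singletons, whence $\sigma_0(D)$ is generated by $((1,4,3),0)$. So the two
images are incomparable.
\end{ex}

\section{Isomorphisms}
\label{sec:isomorphisms}

We now recover $c$, up to $\sim$, from the class poset of $H_c$ in
Section~\ref{sec:posets}, and from the table of marks of $K_c$ in
Section~\ref{sec:tables}. Both arguments rest on the following lemma.

\begin{lem}\label{la:lattice}
Let $\phi$ be an isomorphism from the class poset of $G_c$ to that of $G_d$, and
suppose that $\phi[U]$ and $[U]$ always have the same order. Then there is an
isomorphism $\lambda$ from the subgroup lattice of $Q_c$ to that of $Q_d$ with
$\phi[D] = [\lambda(D)]$ for $D \leq Q_c$. It has these properties.
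\begin{enumerate}
\item If $W \leq V$ and $\phi[W] = [\tilde{W}]$, then
$\lambda(N_{Q_c}(W)) = N_{Q_d}(\tilde{W})$, and
$\phi[WD] = [\tilde{W}\lambda(D)]$ for all $D \leq N_{Q_c}(W)$.
\item If $\phi[V_i] = [V_i]$ for all $i$, then for $i \neq j$ the map $\lambda$ takes
$\{(x,z) \in Q_c : x_i = x_j\}$ to $\{(x,z) \in Q_d : x_i = x_j\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Propositions~\ref{pro:classes} and~\ref{pro:marks}, the classes of $q$-subgroups
of $G_c$ form a copy of the subgroup lattice of $Q_c$. This defines $\lambda$.

(i) By the same propositions, $D \leq Q_c$ normalizes $W$ if and only if some class
of order $|W||D|$ lies above both $[W]$ and $[D]$, and then that class is $[WD]$.
This description is preserved by $\phi$.

(ii) The only class of order $p^2$ above $[V_i]$ and $[V_j]$ is
$[V_i \oplus V_j]$, so $\phi$ fixes it. For $W = \langle e_i + e_j \rangle$, the
subspace $\tilde{W}$ is thus a line in $V_i \oplus V_j$ other than $V_i$ and $V_j$.
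The stabilizer of any such line is given by $x_i = x_j$. Now apply (i).
\end{proof}

\subsection{Class Posets.}
\label{sec:posets}

\begin{lem}\label{la:orders}
Every isomorphism $\phi$ from the class poset of $H_c$ to that of $H_d$ preserves the
orders of classes.
\end{lem}

\begin{proof}
For a pair $(W,D)$, the group $D$ acts diagonalizably on $W$, so $W$ has a complete
flag of $D$-invariant subspaces. Hence the height of $[WD]$ in the poset is the
number of prime factors of $|WD|$, counted with multiplicity. For the same reason,
every class of order divisible by $pq$ lies above a class of order $pq$.

We count the atoms below a class of height $2$. For order $pq$ there are exactly
two. For order $q^2$ there are $1$ or $q+1$. For order $p^2$ there are at least
three. Indeed, a plane $W \leq V$ projects isomorphically onto some
$V_i \oplus V_j$. The vectors of $W$ which project to $e_i$, $e_j$ and $e_i + e_j$
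have different sets of nonzero coordinates, so they span lines in three different
$T$-orbits.

It follows that $\phi$ preserves the set of classes of order $pq$, and hence the set
of classes of prime power order. The maximal elements of the latter set are the two
classes of Sylow subgroups, of heights $n$ and $n+1$. So $\phi$ preserves the
classes of $p$-subgroups and those of $q$-subgroups. Finally, $|WD|$ is determined
by the heights of the largest classes of these two kinds below $[WD]$, which are
$[W]$ and $[D]$.
\end{proof}

\begin{thm}\label{thm:posets}
Let $n \geq 3$, and let $c$ and $d$ be nonzero vectors with
$c_{[n]} = d_{[n]} = 0$. Then $H_c$ and $H_d$ have isomorphic class posets if and
only if $c \sim d$.
\end{thm}

\begin{proof}
If $c \sim d$, the groups are isomorphic. Conversely, let $\phi$ be an isomorphism
of the posets. By Lemma~\ref{la:orders}, we can apply Lemma~\ref{la:lattice}.

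The intersection of the maximal subgroups of $Q_c$ is $qQ_c = 0 \times qE$, which is
the kernel of the projection of $Q_c$ onto $T$. The minimal subgroups of $Q_c$
generate $c^{\perp} \times qE$. The same holds for $d$, and $\lambda$ respects both
descriptions. Hence $\lambda$ induces an automorphism of the subspace lattice of $T$
which takes $c^{\perp}$ to $d^{\perp}$. By Lemma~\ref{la:ftpg}, it comes from a
linear automorphism $\alpha$ of $T$.

The $V_i$ are the only $T$-invariant lines in $V$. So $\phi$ permutes the classes
$[V_i]$, by Lemma~\ref{la:lattice}(i). After permuting the entries of $d$, we may
assume that it fixes each of them. By Lemma~\ref{la:lattice}(ii), $\alpha$ then
preserves each hyperplane $x_i = x_j$. Thus there are nonzero scalars
$u_{ij} = u_{ji}$ with
\[
  (\alpha x)_i - (\alpha x)_j = u_{ij}(x_i - x_j), \qquad x \in T.
\]
For distinct $i,j,k$, add the equations for $(i,j)$ and $(j,k)$ and compare with
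that for $(i,k)$. This gives $u_{ij} = u_{jk} = u_{ik}$. So all the scalars are
equal, to $u$ say.

As $d_{[n]} = 0$, we have $d \cdot x = \sum_i d_i(x_i - x_1)$, and therefore
$d \cdot \alpha x = u\,(d \cdot x)$. It follows that
$\alpha(d^{\perp}) = d^{\perp} = \alpha(c^{\perp})$. Hence $c^{\perp} = d^{\perp}$,
and $d$ is a multiple of $c$.
\end{proof}

For the groups $K_c$, the situation is quite different.

\begin{prop}\label{pro:same-poset}
If $c_{[n]} \neq 0$ and $d_{[n]} \neq 0$, then $K_c$ and $K_d$ have isomorphic class
posets.
\end{prop}

\begin{proof}
Both $Q_c$ and $Q_d$ are complements of $\langle \one \rangle$ in $T$. Let
$\tau \colon Q_c \to Q_d$ be the projection along $\langle \one \rangle$. Then $x$
and $\tau(x)$ act in the same way on the subspaces of $V$. By
Proposition~\ref{pro:marks}, the map $[WD] \mapsto [W\tau(D)]$ is an isomorphism of
posets.
\end{proof}

\subsection{Tables.}
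\label{sec:tables}

\begin{lem}\label{la:any-group}
Let $\phi$ be an isomorphism from the table of marks of $K_c$ to that of a finite
group $\tilde{G}$. Then $\tilde{G}$ can be identified with a group $K_d$ in such a
way that $\phi[V_i] = [V_i]$ for all $i$.
\end{lem}

\begin{proof}
By Lemma~\ref{la:table-iso}, $|\tilde{G}| = p^nq^{n-1}$, and $\phi$ induces an
isomorphism between the lattices of normal subgroups which preserves their orders.
The $V_i$ thus correspond to normal subgroups $\tilde{V}_i$ of order $p$, whose
product $\tilde{V}$ has order $p^n$. So this product is direct.

Let $\tilde{Q}$ be a Sylow $q$-subgroup of $\tilde{G}$. The centralizer
$C_{\tilde{Q}}(\tilde{V})$ is a normal $q$-subgroup of $\tilde{G}$. It is trivial,
because $K_c$ has no nontrivial normal $q$-subgroup. Hence $\tilde{Q}$ acts
faithfully on $\tilde{V}$ by diagonal matrices, and in particular it is abelian.

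By Proposition~\ref{pro:classes}, $\tilde{Q}$ has as many subgroups of order $q$ as
$Q_c$ has. As $|\tilde{Q}| = |Q_c|$, the group $\tilde{Q}$ is elementary abelian. It
therefore acts on $\tilde{V} \cong V$ as a hyperplane $d^{\perp}$ of $T$.
\end{proof}

\begin{thm}\label{thm:tables}
Let $n \geq 4$, and suppose that all entries of $c$ are nonzero.
\begin{enumerate}
\item Every finite group whose table of marks is isomorphic to that of $K_c$ is
isomorphic to $K_c$.
\item $K_c$ and $K_d$ have isomorphic tables of marks if and only if $c \sim d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\phi$ be an isomorphism from the table of $K_c$ to that of $K_d$ with
$\phi[V_i] = [V_i]$ for all $i$. We claim that $Q_c = Q_d$.

Both spaces have dimension $n - 1 \geq 3$. By Lemma~\ref{la:ftpg}, the map $\lambda$
of Lemma~\ref{la:lattice} is induced by a linear isomorphism
$\alpha \colon Q_c \to Q_d$. Let $x \in Q_c$ and $D = \langle x \rangle$. By
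Proposition~\ref{pro:marks},
\[
  \frac{m(D,D)}{m(V_iD, V_iD)} = \frac{|C_V(D)|}{|C_{V/V_i}(D)|} = |C_{V_i}(D)|.
\]
This number is $p$ if $x_i = 0$, and $1$ otherwise. The same formula holds in $K_d$,
and $\phi[V_iD] = [V_i\alpha(D)]$ by Lemma~\ref{la:lattice}(i). So $x_i = 0$ if and
only if $(\alpha x)_i = 0$. Hence there are nonzero scalars $u_i$ with
$(\alpha x)_i = u_i x_i$ for all $x \in Q_c$.

Given $i \neq j$, there is an $x \in Q_c$ with $x_i = x_j = 1$, because $c$ has a
nonzero entry in a third position. By Lemma~\ref{la:lattice}(ii) we have
$(\alpha x)_i = (\alpha x)_j$, that is, $u_i = u_j$. So $\alpha$ is multiplication by
a scalar, and the claim follows.

Part (i) is a consequence of the claim and Lemma~\ref{la:any-group}.

For (ii), let $\phi$ be any isomorphism between the two tables. As $Q_c$ lies in no
hyperplane $x_i = x_j$, the $V_i$ are the only normal subgroups of order $p$ of
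$K_c$. By Lemma~\ref{la:table-iso}, $K_d$ also has exactly $n$ normal subgroups of
order $p$, and these must be the $V_i$. After permuting the entries of $d$, the claim
applies, and $c \sim d$. The converse is clear.
\end{proof}

\section{Groups of Order $p^3q^4$ and $p^4q^3$}
\label{sec:groups}

We can now answer the question from the introduction. By Dirichlet's theorem, every
prime $q$ admits a prime $p \equiv 1 \pmod q$. So the lower bounds in the next two
theorems become arbitrarily large.

\begin{thm}\label{thm:main-poset}
Let $n = 3$, and let $c$ run over the vectors in $\F_q^3$ with nonzero entries and
$c_1 + c_2 + c_3 = 0$. The groups $H_c$ have order $p^3q^4$, and their Burnside rings
are all isomorphic. If $c \not\sim d$, then the class posets of $H_c$ and $H_d$ are
not isomorphic, and neither are their tables of marks. In this way at least
$(q-2)/6$ different class posets occur.
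\end{thm}

\begin{proof}
For each of these vectors, $\Nul(c)$ consists of the single set $\{1,2,3\}$. So the
rings are isomorphic by Theorem~\ref{thm:rescaling}. The posets and the tables are
distinguished by Theorem~\ref{thm:posets} and Lemma~\ref{la:table-iso}. There are
$(q-1)(q-2)$ such vectors, and each $\sim$-class has at most $6(q-1)$ elements.
\end{proof}

\begin{ex}
Let $q = 7$ and $p = 29$. The vector $(1,1,5)$ has a repeated entry, and $(1,2,4)$
has none. Hence $H_{(1,1,5)}$ and $H_{(1,2,4)}$ are groups of order
$29^3 \cdot 7^4$ with isomorphic Burnside rings and non-isomorphic class posets.
\end{ex}

\begin{thm}\label{thm:main-table}
Let $n = 4$, and let $c$ run over the vectors in $\F_q^4$ with
$\Nul(c) = \emptyset$. The groups $K_c$ have order $p^4q^3$. Their Burnside rings are
all isomorphic, and so are their class posets. Each $K_c$ is determined up to
isomorphism, among all finite groups, by its table of marks. If $c \not\sim d$, then
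the tables of $K_c$ and $K_d$ are not isomorphic. In this way at least
$q^2(q-15)/24$ different tables occur.
\end{thm}

\begin{proof}
Combine Theorem~\ref{thm:rescaling}, Proposition~\ref{pro:same-poset} and
Theorem~\ref{thm:tables}. The vectors in question form the complement of $15$
hyperplanes, so there are at least $q^4 - 15q^3$ of them. Each $\sim$-class has fewer
than $24q$ elements.
\end{proof}

\begin{ex}
Again let $q = 7$ and $p = 29$. For each of the vectors
\[
  (1,1,1,1), \quad (1,1,1,2), \quad (1,1,1,3), \quad (1,1,2,2),
\]
the sums over nonempty subsets lie between $1$ and $6$. No two of these vectors are
equivalent. They give four groups of order $29^4 \cdot 7^3$ with one Burnside ring,
one class poset, and four different tables of marks.
\end{ex}

Our construction needs two primes, since Theorem~\ref{thm:ring} relies on the
determinants of $X$ and $Z$ being coprime. We do not know whether the Burnside ring
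of a group of prime power order determines its table of marks.

\end{document}
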